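\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\cst}{\mathrm{C^*}}
\newcommand{\tens}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathbf{1}}
\newcommand{\gB}{\mathfrak{B}}
\newcommand{\SqU}{\mathrm{S}_q\mathrm{U}(2)}
\newcommand{\SqO}{\mathrm{S}_q\mathrm{O}(3)}
\newcommand{\om}{{\omega_q}}
\DeclareMathOperator{\C}{C}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Optimal stability of the universal property of quantum $\mathrm{SO}(3)$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

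\begin{abstract}
By a theorem of So{\l}tan, continuous compact quantum group actions on $M_2$ which preserve the Powers state $\om$ factor through $\SqO$. We prove that for $0<q<1$ an arbitrary unital $*$-homomorphism $M_2\to M_2\tens\gB$ which preserves $\om$ up to $\eps$ lies within $102\,\eps/(q^3(1-q^2))$ of one which factors through $\SqO$. This Lipschitz constant is optimal up to an absolute factor. Under the Podle\'s condition we determine the whole modulus of stability, uniformly in $q$ and $\eps$. The non-tracial faithful states on $M_2$ turn out to be the only faithful states on $M_n$, $n\geq2$, for which a linear estimate holds. We also classify the continuous actions of compact quantum semigroups on $M_2$ without assuming that an invariant state exists.
\end{abstract}

\maketitle

\section{Introduction}

Up to unitary conjugation, the faithful states on $M_2$ are the Powers states
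\[
\om(m)=\tfrac{1}{1+q^2}(m_{11}+q^2m_{22}),\qquad q\in\,]0,1].
\]
In response to a question of Wang \cite{wang}, So{\l}tan \cite{so3} identified the quantum symmetries of $(M_2,\om)$: every continuous action of a compact quantum group on $M_2$ which preserves $\om$ factors uniquely through the quantum group $\SqO$ of Podle\'s \cite{podles}. He then extended this to continuous actions of quantum semigroups \cite{semi}. Skalski and So{\l}tan \cite{ss} showed that Wang's quantum automorphism groups are universal even among state preserving quantum families of maps which satisfy the Podle\'s condition.

All these results require a state which is preserved exactly. We will show that approximate invariance of $\om$, with no other assumption, forces a quantum family of maps to be close to one coming from $\SqO$, and we will find the optimal rate. The error does not depend on the $\cst$-algebra labeling the family.

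Some qualitative stability is implicit in the literature. For $q<1$ the algebra $\C(\SqO)$ is a Cuntz--Krieger algebra \cite{hs}, hence semiprojective \cite{black}, so approximate solutions of the full list of Podle\'s relations are near exact ones. That argument gives no rate and no control in $q$, and it starts from all the relations rather than from invariance of a state. The stability theorems of \cite{bms} concern a different problem, in which the quantum group is fixed and the corepresentation identity is perturbed.

\subsection{Terminology}

\subsubsection{Quantum families of maps}
Except in Remark \ref{noncompact}, all $\cst$-algebras are unital and $\Mor(\cdot,\cdot)$ denotes the set of unital $*$-homomorphisms. Let $M$ be a finite dimensional $\cst$-algebra. A \emph{quantum family of maps} on $M$, or briefly a \emph{family}, is an element $\Psi\in\Mor(M,M\tens\gB)$ for some $\cst$-algebra $\gB$ (\cite{qs}). Its \emph{matrix} $v\in M_N(\gB)$ in a basis $m_1,\dots,m_N$ of $M$ is given by $\Psi(m_j)=\sum_im_i\tens v_{ij}$.

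The \emph{Podle\'s condition} says that $\Psi(M)(\I\tens\gB)$ spans a dense subspace of $M\tens\gB$, i.e.~that $v\gB^N$ is dense in $\gB^N$. Equivalently $v$ is right invertible, or $vv^*$ is invertible.

A \emph{compact quantum semigroup} is a pair $(\gB,\Delta)$ with $\Delta\in\Mor(\gB,\gB\tens\gB)$ coassociative. A family $\Psi$ is an \emph{action} of it if $(\Psi\tens\id)\Psi=(\id\tens\Delta)\Psi$, which means that $\Delta(v_{ij})=\sum_kv_{ik}\tens v_{kj}$. An action is \emph{continuous} if it satisfies the Podle\'s condition.

\subsubsection{Defect and distance}
For a state $\omega$ on $M$ we put
\[
\df_\omega(\Psi)=\sup_{\|m\|\leq1}\bigl\|(\omega\tens\id)\Psi(m)-\omega(m)\I\bigr\|.
\]
The family \emph{preserves} $\omega$ if this number is $0$. We let $\dist_\omega(\Psi)$ be the infimum of $\|\Psi-\Psi'\|$ over all $\Psi'\in\Mor(M,M\tens\gB)$ preserving $\omega$, with the same $\gB$.

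\subsubsection{The action of $\SqO$}
Let $u=\left[\begin{smallmatrix}\alpha&-q\gamma^*\\ \gamma&\alpha^*\end{smallmatrix}\right]$ be the fundamental representation of $\SqU$ (\cite{su2}) and put $\Psi_q(m)=u(m\tens\I)u^*$. The entries of the matrices $\Psi_q(m)$ generate $\C(\SqO)$, and $\Psi_q$ is an action of $\SqO$ preserving $\om$. For $q=1$ it is the usual action of $\SO(3)$. In terms of the matrix units $e_{ij}$ we have
\begin{equation}\label{Psiq}
\Psi_q(e_{12})=\begin{bmatrix}-q\alpha\gamma&\alpha^2\\-q\gamma^2&\gamma\alpha\end{bmatrix},
\end{equation}
and $\gamma$ is a normal contraction.

\subsection{Statement of main results}

For $q\in\,]0,1[$ and $\eps\geq0$ let
\[
r_q(\eps)=\min\Bigl\{1,\frac{\eps}{(1-q^2)\sqrt{q^2+\eps}}\Bigr\}.
\]

\begin{thm}\label{main}
Let $q\in\,]0,1[$, let $\gB$ be a unital $\cst$-algebra, let $\Psi\in\Mor(M_2,M_2\tens\gB)$ and put $\eps=\df_\om(\Psi)$.
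\begin{enumerate}
\item There exists $\Gamma\in\Mor\bigl(\C(\SqO),\gB\bigr)$ such that
\[
\bigl\|\Psi-(\id\tens\Gamma)\Psi_q\bigr\|\leq\frac{102\,\eps}{q^3(1-q^2)}.
\]
\item If $\Psi$ satisfies the Podle\'s condition, then $\Gamma$ can be chosen so that
\[
\bigl\|\Psi-(\id\tens\Gamma)\Psi_q\bigr\|\leq85\,r_q(\eps).
\]
\item The Podle\'s condition holds automatically if $\eps<q^4/16$.
\end{enumerate}
\end{thm}

For $\eps=0$ the morphism $\Gamma$ is unique, and it intertwines the comultiplications if $\Psi$ is an action (Proposition \ref{exact}). Thus Theorem \ref{main} extends \cite[Theorem 1.1]{so3}. That theorem enters our proof only to identify the families which preserve $\om$ exactly.

All three parts of Theorem \ref{main} are optimal up to absolute constants, and the value $q=1$ has to be excluded.

\begin{thm}\label{sharp}
\noindent
\begin{enumerate}
\item For all $q\in\,]0,1[$ and $\eps\in\,]0,1]$ there is a family $\Psi$ satisfying the Podle\'s condition with $\df_\om(\Psi)\leq\eps$ and $\dist_\om(\Psi)\geq r_q(\eps)/11$.
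\item For every $q\in\,]0,1[$ there is a family $\Psi$ violating the Podle\'s condition with $\df_\om(\Psi)\leq4q^4$ and $\dist_\om(\Psi)\geq q/4$.
\item For no $q\in\,]0,1[$ can the number $102$ in Theorem \ref{main} be replaced by $1/22$.
\item For every $\eps\in\,]0,1]$ there is a family $\Psi$ satisfying the Podle\'s condition with $\df_{\omega_1}(\Psi)\leq\eps$ and $\dist_{\omega_1}(\Psi)\geq1$.
\end{enumerate}
\end{thm}

It is natural to ask whether Theorem \ref{main} extends to the quantum automorphism groups of larger matrix algebras. It does not, whichever faithful state is chosen.

\begin{thm}\label{onlytwo}
Let $n\geq2$ and let $\omega$ be a faithful state on $M_n$. A constant $C$ such that $\dist_\omega(\Psi)\leq C\df_\omega(\Psi)$ for all families $\Psi$ on $M_n$ exists if and only if $n=2$ and $\omega$ is not the trace. In all other cases there are families $\Psi_t$ with $\df_\omega(\Psi_t)=O(t^2)$ and $\liminf_{t\to0^+}\dist_\omega(\Psi_t)/t>0$.
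\end{thm}

We do not decide whether an estimate with a weaker modulus, such as a square root, holds for some states when $n\geq3$.

Our last result removes the invariant state altogether. The classification below was proved for compact quantum groups in \cite[Theorem 6.1]{so3}, and for quantum semigroups assumed to preserve a faithful state in \cite[Theorem 3.1]{semi}.

\begin{thm}\label{nostate}
Every continuous action of a compact quantum semigroup $(\gB,\Delta)$ on a finite dimensional $\cst$-algebra preserves a faithful state. If $\Psi$ is such an action on $M_2$, then there are $q\in\,]0,1]$, a unitary $g\in M_2$ and a quantum semigroup morphism $\Gamma\in\Mor\bigl(\C(\SqO),\gB\bigr)$ such that
\[
\Psi(m)=(g\tens\I)\bigl((\id\tens\Gamma)\Psi_q(g^*mg)\bigr)(g^*\tens\I),\qquad m\in M_2.
\]
\end{thm}

\subsection{An inequality from operator theory}

We will need the arithmetic-geometric mean inequality of Heinz and McIntosh (see e.g.~\cite{bd}).

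\begin{thm}\label{AGM}
Let $X\in\B(H)$ and $Y\in\B(K)$ be positive and invertible, and let $Z\in\B(H,K)$. Then $\|Y^{1/2}ZX^{1/2}\|\leq\frac12\|YZ+ZX\|$.
\end{thm}

It follows from the identity
\[
Y^{1/2}ZX^{1/2}=\int_{-\infty}^{\infty}Y^{it}(YZ+ZX)X^{-it}\,\frac{dt}{2\cosh\pi t},
\]
which reduces to a scalar Fourier transform when $X$ and $Y$ have finite spectra and passes to norm limits.

\section{Quantum families preserving Powers states}\label{fam}

Fix $q\in\,]0,1]$ and $\Psi\in\Mor(M_2,M_2\tens\gB)$, and put $\eps=\df_\om(\Psi)$. Represent $\gB$ faithfully and unitally on a Hilbert space $H$. We identify $H$ with the range of $e_{11}\tens\I$ in $H\oplus H$, and we let $K$ be the range of $\Psi(e_{11})$. An operator between two of the spaces $H,K$ will be said to be \emph{defined over $\gB$} if it belongs to the corresponding corner of $M_2\tens\gB$. This property is preserved by algebraic operations, adjoints, norm limits and continuous functional calculus.

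The operators $u_{ij}=(e_{1i}\tens\I)\Psi(e_{j1})\colon K\to H$ are defined over $\gB$. By the relations between matrix units they form a unitary
\[
U=\begin{bmatrix}u_{11}&u_{12}\\u_{21}&u_{22}\end{bmatrix}=\begin{bmatrix}a&b\\c&d\end{bmatrix}\colon K\oplus K\to H\oplus H,
\qquad\text{and}\qquad\Psi(m)=U(m\tens\I)U^*.
\]
Any other unitary $U'\colon K\oplus K\to H\oplus H$ with entries defined over $\gB$ gives in the same way a family $\Psi'\in\Mor(M_2,M_2\tens\gB)$, and
\begin{equation}\label{UU}
\|\Psi-\Psi'\|\leq2\|U-U'\|.
\end{equation}

Write $D(m)=(\om\tens\id)\Psi(m)-\om(m)\I$ and put
\[
W=\begin{bmatrix}a&qc\\q^{-1}b&d\end{bmatrix},\qquad R=WW^*-\I,\qquad\widetilde R=W^*W-\I,\qquad\theta=\|R\|.
\]
The $(i,k)$-entry of $\Psi(e_{jl})$ is $u_{ij}u_{kl}^*$. Hence
\begin{equation}\label{R}
R=\begin{bmatrix}aa^*+q^2cc^*-\I&q^{-1}ab^*+qcd^*\\q^{-1}ba^*+qdc^*&q^{-2}bb^*+dd^*-\I\end{bmatrix}
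=(1+q^2)\begin{bmatrix}D(e_{11})&q^{-1}D(e_{12})\\q^{-1}D(e_{21})&q^{-2}D(e_{22})\end{bmatrix},
\end{equation}
and consequently
\begin{equation}\label{theta}
\theta\leq(1+q^2)(1+q^{-2})\eps\leq4q^{-2}\eps.
\end{equation}

\begin{prop}\label{Pod}
The family $\Psi$ satisfies the Podle\'s condition if and only if $W$ is bounded below. If this holds and $\theta<1$, then $W$ is invertible and $\|\widetilde R\|=\theta$. The Podle\'s condition holds whenever $\eps<q^4/16$.
\end{prop}

\begin{proof}
In the basis of matrix units the matrix of $\Psi$ is $v_{(ik),(jl)}=u_{ij}u_{kl}^*$. In leg notation $v=U_{13}\overline U_{23}$, where $\overline U$ has $(k,l)$-entry $u_{kl}^*$. So $vv^*$ is invertible if and only if $\overline U^{\,*}=\left[\begin{smallmatrix}a&c\\b&d\end{smallmatrix}\right]$ is bounded below. This operator is conjugate to $W$ by the scalar matrix $\mathrm{diag}(1,q)$, which proves the first claim.

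If $\theta<1$ then $W$ is surjective. If it is also bounded below, it is invertible and $W^*W$ is unitarily equivalent to $WW^*$.

Now let $\eps<q^4/16$, so that $\theta<q^2/4$. Let $\Pi$ be the projection onto $\ker W$. The polar decomposition of $W$ gives $\|\widetilde R+\Pi\|\leq\theta$. Since $U$ is unitary,
\[
q^2\widetilde R_{11}+\widetilde R_{22}=q^2(a^*a+c^*c)+(b^*b+d^*d)-(1+q^2)\I=0.
\]
Therefore $\|q^2\Pi_{11}+\Pi_{22}\|\leq2\theta$. As $\Pi$ is positive, $\|\Pi\|\leq\|\Pi_{11}\|+\|\Pi_{22}\|\leq4q^{-2}\theta<1$. Thus $\Pi=0$ and $W$ is invertible.
\end{proof}

\begin{prop}\label{exact}
Let $q\in\,]0,1]$ and let $\Psi\in\Mor(M_2,M_2\tens\gB)$ preserve $\om$. Then $\Psi=(\id\tens\Gamma)\Psi_q$ for a unique $\Gamma\in\Mor\bigl(\C(\SqO),\gB\bigr)$. If $\Psi$ is an action of $(\gB,\Delta)$, then $\Gamma$ intertwines the comultiplications.
\end{prop}

\begin{proof}
By \cite[Theorem 5.4]{qs} there is a compact quantum semigroup with an $\om$-preserving action $\Phi$ on $M_2$ through which every $\om$-preserving family factors. Its $\cst$-algebra is generated by the entries of the matrix $v$ of $\Phi$. By Proposition \ref{Pod} the operator $W$ associated with $\Phi$ is unitary, so $v=U_{13}\overline U_{23}$ is invertible. The entrywise adjoint of $v$ is invertible too, because $v_{(ik),(jl)}^*=v_{(ki),(lj)}$.

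A compact quantum semigroup generated by a corepresentation with these two properties is a compact quantum group (\cite{remark}, \cite[Proposition 1.1.4]{nt}). So $\Phi$ is a continuous $\om$-preserving action of a compact quantum group. By \cite[Theorem 1.1]{so3} it factors through $\Psi_q$, and hence so does $\Psi$. The remaining claims hold because the entries of the matrix of $\Psi_q$ generate $\C(\SqO)$, and $\Gamma$ sends them to the corresponding entries of the matrix of $\Psi$.
\end{proof}

\section{Stability of quantum $\SO(3)$ groups}\label{stab}

Throughout this section $q\in\,]0,1[$ and $h=1-q^2$. We will describe $U$ by three partial isometries and the contraction $b$. Then we will keep the partial isometries and correct $b$.

\subsection{A normal form}

Let $S\colon H\to K$ and $T\colon K\to H$ be isometries. Define projections $P_n$ on $H$ and $Q_n$ on $K$ by
\[
P_0=\I-TT^*,\qquad Q_0=\I-SS^*,\qquad P_{n+1}=TQ_nT^*,\qquad Q_{n+1}=SP_nS^*.
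\]
By induction each of the two sequences consists of mutually orthogonal projections. An operator $w\colon K\to H$ will be called an \emph{$n$-link} if $w^*w=Q_n$ and $ww^*=P_n$. In that case $Tw^*S^*$ is an $(n+1)$-link.

Given a $0$-link $c_0$ and an operator $b\colon K\to H$ with $\|b\|<1$, we put
\begin{equation}\label{Ub}
X=(\I-bb^*)^{1/2},\qquad Y=(\I-b^*b)^{1/2},\qquad
U(b)=\begin{bmatrix}XS^*&b\\c_0-Tb^*S^*&TY\end{bmatrix}.
\end{equation}

\begin{prop}\label{normal}
The operator $U(b)$ is unitary. Conversely, let $U=\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]$ be a unitary with entries defined over $\gB$ and with $\|b\|<1$. Then $U=U(b)$ for some $S,T,c_0$ defined over $\gB$.
\end{prop}

\begin{proof}
Since $Xb=bY$, the Julia operator $J=\left[\begin{smallmatrix}X&b\\-b^*&Y\end{smallmatrix}\right]$ is unitary on $H\oplus K$. Thus
\[
U(b)=\begin{bmatrix}\I&0\\0&T\end{bmatrix}J\begin{bmatrix}S^*&0\\0&\I\end{bmatrix}+\begin{bmatrix}0&0\\c_0&0\end{bmatrix}
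\]
is a sum of two partial isometries with complementary initial projections and complementary final projections.

For the converse, note that $aa^*=X^2$ and $d^*d=Y^2$ are invertible. So $S=a^*X^{-1}$ and $T=dY^{-1}$ are isometries. The relations $ca^*+db^*=0$ and $d^*c+b^*a=0$ give $cS=-Tb^*$ and $T^*c=-b^*S^*$. Hence $c_0:=c+Tb^*S^*$ equals both $cQ_0$ and $P_0c$. Finally $c_0^*c_0=Q_0(\I-a^*a)Q_0=Q_0$ and $c_0c_0^*=P_0(\I-dd^*)P_0=P_0$.
\end{proof}

For $Z\colon K\to H$ let
\[
\Sigma(Z)=\sum_{k=0}^\infty q^{2k}(TS)^kZ\bigl((ST)^*\bigr)^k.
\]
The map $\Sigma$ is the inverse of $Z\mapsto Z-q^2TSZT^*S^*$.

\begin{prop}\label{model}
Let $b_0$ and $c_0$ be $0$-links and put $b'=\Sigma(qb_0-q^2Tc_0^*S^*)$. Then $\|b'\|\leq q$, and the family given by $U(b')$ preserves $\om$. The operators $X',Y'$ associated with $b'$ by \eqref{Ub} satisfy
\begin{equation}\label{Xprime}
X'^2=\I-\sum_{n\geq0}q^{2n+2}P_n,\qquad Y'^2=\I-\sum_{n\geq0}q^{2n+2}Q_n.
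\end{equation}
\end{prop}

\begin{proof}
We have $b'=\sum_nq^{n+1}w_n$, where each $w_n$ is an $n$-link. This gives the norm bound and \eqref{Xprime}. Likewise $c'=c_0-Tb'^*S^*$ equals $\sum_nq^nw'_n$ with $n$-links $w'_n$. Therefore $X'^2+q^2c'c'^*=\I$ and $c'^*X'=Y'c'^*$.

The definition of $b'$ says that $b'=qb_0-q^2Tc'^*S^*$. Hence $b'S=-q^2Tc'^*$, and so $b'SX'+q^2TY'c'^*=0$. By \eqref{R}, the map $D$ of the new family vanishes on $e_{11}$ and $e_{21}$. It also vanishes on $\I$ and commutes with the involution, so it is zero.
\end{proof}

\subsection{The estimates}

We return to the family $\Psi$ and the notation of Section \ref{fam}.

\begin{prop}\label{crude}
There is an $\om$-preserving $\Psi'\in\Mor(M_2,M_2\tens\gB)$ with $\|\Psi-\Psi'\|\leq6\sqrt{q^2+2\eps}$.
\end{prop}

\begin{proof}
Put $s=\sqrt{q^2+2\eps}$. If $s\geq1$, take $\Psi'(m)=m\tens\I$. Otherwise the $(2,2)$-entry of \eqref{R} shows that $\|b\|\leq s<1$, so $U=U(b)$. Apply Proposition \ref{model} with $b_0=c_0$. Then $\|b-b'\|\leq2s$, and $X,X',Y,Y'$ lie between $(1-s)\I$ and $\I$. Estimating the diagonal and off-diagonal parts separately we get $\|U-U(b')\|\leq3s$. Now use \eqref{UU}.
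\end{proof}

The next proposition is the main step of the proof.

\begin{prop}\label{fine}
Assume that $\Psi$ satisfies the Podle\'s condition and that $\theta\leq h/2$. Then there is an $\om$-preserving $\Psi'\in\Mor(M_2,M_2\tens\gB)$ with $\|\Psi-\Psi'\|\leq20q\theta/h$.
\end{prop}

\begin{proof}
Put $\eta=q\theta/h\leq\frac12$. By Proposition \ref{Pod} all entries of $R$ and $\widetilde R$ have norm at most $\theta$. We have
\begin{equation}\label{bb}
bb^*=q^2(\I-dd^*+R_{22}),\qquad b^*b=q^2(\I-a^*a+\widetilde R_{11}).
\end{equation}
In particular $\|b\|^2\leq1-h/2$. So $U=U(b)$ as in Proposition \ref{normal}, and $\|X^{-1}\|,\|Y^{-1}\|\leq\sqrt{2/h}$. The $(2,1)$-entries of $R$ and $\widetilde R$ read
\begin{equation}\label{off}
bSX+q^2TYc^*=qR_{21},\qquad YT^*b+q^2c^*XS^*=q\widetilde R_{21}.
\end{equation}

\smallskip
\noindent\underline{Step 1: choice of $b_0$.}
Multiply the first equation in \eqref{off} by $P_0$ on the left, and the second by $Q_0$ on the right. This gives
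\begin{equation}\label{edge}
\|P_0bS\|\leq q\theta\sqrt{2/h},\qquad\|T^*bQ_0\|\leq q\theta\sqrt{2/h}.
\end{equation}
Let $g=q^{-1}P_0bQ_0$. Since $P_0d=0$ and $aQ_0=0$, formulas \eqref{bb} yield
\[
\begin{split}
gg^*&=P_0+P_0R_{22}P_0-q^{-2}(P_0bS)(P_0bS)^*,\\
g^*g&=Q_0+Q_0\widetilde R_{11}Q_0-q^{-2}(T^*bQ_0)^*(T^*bQ_0).
\end{split}
\]
Both $\|gg^*-P_0\|$ and $\|g^*g-Q_0\|$ are therefore at most $\theta+2\theta^2/h\leq2\theta<1$. So $g$ is invertible from $Q_0K$ to $P_0H$. Its polar part $b_0$ is a $0$-link defined over $\gB$, and
\begin{equation}\label{corner}
\|g-b_0\|\leq2\theta.
\end{equation}
Let $b',X',Y'$ be given by Proposition \ref{model} for this $b_0$, and let $\Psi'$ be the family given by $U(b')$.

\smallskip
\noindent\underline{Step 2: the diagonal entries.}
The map $\Lambda(x,y)=q^2(TyT^*,SxS^*)$ on $\B(H)\oplus\B(K)$ is positive and has norm less than $1$. Hence $(\id-\Lambda)^{-1}$ is positive. By \eqref{bb} and \eqref{Xprime},
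\[
(\id-\Lambda)(X^2,Y^2)=\bigl(h\I-q^2R_{22},\,h\I-q^2\widetilde R_{11}\bigr),\qquad
(\id-\Lambda)(X'^2,Y'^2)=(h\I,h\I).
\]
As $q^2\theta\leq\eta h$, we get $(1-\eta)X'^2\leq X^2\leq(1+\eta)X'^2$, and the same for $Y$. Operator monotonicity of the square root now gives
\begin{equation}\label{diag}
\|X-X'\|\leq\eta,\qquad\|Y-Y'\|\leq\eta,\qquad X^{-1}\leq\sqrt2\,X'^{-1},\qquad Y^{-1}\leq\sqrt2\,Y'^{-1}.
\end{equation}

\smallskip
\noindent\underline{Step 3: the boundary part of $b-b'$.}
Let $F=b-qb_0+q^2Tc^*S^*$. Since $c=c_0-Tb^*S^*$, we have $b-b'=\Sigma(F)$. Using $\I=P_0+TT^*$ on the left and $\I=Q_0+SS^*$ on the right, we decompose
\begin{equation}\label{F}
F=q(g-b_0)+P_0bSS^*+TT^*bQ_0+TF_1S^*,\qquad F_1=T^*bS+q^2c^*.
\end{equation}
If $Z=P_0Z$, then the terms of $\Sigma(Z)$ have mutually orthogonal ranges, so
\[
\|\Sigma(Z)\|\leq(1-q^4)^{-1/2}\|Z\|\leq h^{-1/2}\|Z\|.
\]
Passing to adjoints gives the same bound if $Z=ZQ_0$. By \eqref{edge} and \eqref{corner}, the first three terms in \eqref{F} contribute at most $(2+2\sqrt2)q\theta/h\leq5\eta$ to $\|b-b'\|$.

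\smallskip
\noindent\underline{Step 4: the remaining part.}
Multiply the first equation in \eqref{off} by $T^*$ on the left, multiply the second by $S$ on the right, and add them. The result is
\[
YF_1+F_1X=q\bigl(T^*R_{21}+\widetilde R_{21}S\bigr).
\]
By Theorem \ref{AGM} the operator $G=Y^{1/2}F_1X^{1/2}$ has norm at most $q\theta$. We have
\[
\Sigma(TF_1S^*)=\sum_kA_kGB_k^*,\qquad A_k=q^k(TS)^kTY^{-1/2},\quad B_k=q^k(ST)^kSX^{-1/2},
\]
and therefore
\begin{equation}\label{CS}
\|\Sigma(TF_1S^*)\|\leq q\theta\,\Bigl\|\sum_kA_kA_k^*\Bigr\|^{1/2}\Bigl\|\sum_kB_kB_k^*\Bigr\|^{1/2}.
\end{equation}
By \eqref{Xprime}, $X'^{-1}=\I+\sum_n\kappa_nP_n$ with $\kappa_n=(1-q^{2n+2})^{-1/2}-1$. Moreover
\[
\sum_{n\geq0}\kappa_n\leq\int_0^\infty\bigl((1-q^{2t})^{-1/2}-1\bigr)\,dt=\frac{2\log2}{\log q^{-2}}\leq\frac{2\log2}{h}.
\]
Using \eqref{diag} and the orthogonality of the $Q_n$ we obtain
\[
\sum_kB_kB_k^*\leq\sqrt2\Bigl(\frac1h\,\I+\sum_n\kappa_n\sum_kq^{2k}Q_{n+2k+1}\Bigr)
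\leq\frac{\sqrt2\,(1+2\log2)}{h}\,\I\leq\frac4h\,\I.
\]
The same argument applies to $\sum_kA_kA_k^*$. So the right hand side of \eqref{CS} is at most $4\eta$.

Steps 3 and 4 give $\|b-b'\|\leq9\eta$. By \eqref{Ub} and \eqref{diag} we get $\|U(b)-U(b')\|\leq10\eta$, and \eqref{UU} ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (3) is contained in Proposition \ref{Pod}. For the other two parts it is enough, by Proposition \ref{exact}, to find an $\om$-preserving family within the stated distance of $\Psi$.

Assume the Podle\'s condition. If $\eps\leq q^2h/8$, then $\theta\leq h/2$ by \eqref{theta}, and Proposition \ref{fine} gives the bound
\[
\frac{80\eps}{qh}\leq\frac{85\eps}{h\sqrt{q^2+\eps}}.
\]
If $\eps>q^2h/8$, then $q^2+2\eps\leq10\eps/h$, and Proposition \ref{crude} gives the bound $60\eps/(h\sqrt{q^2+\eps})$. The family $m\mapsto m\tens\I$ is always within distance $2$ of $\Psi$. This proves (2).

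For $\eps<q^4/16$, part (1) follows from (2) and (3). For $\eps\geq q^4/16$ we have $q^2+2\eps\leq288\,q^{-6}\eps^2$. Since $6\sqrt{288}<102$, part (1) then follows from Proposition \ref{crude}.
\end{proof}

\section{Optimality and the case of $q=1$}\label{opt}

In this section we prove Theorem \ref{sharp}. Proposition \ref{exact} and \eqref{Psiq} show that every $\om$-preserving family $\Psi'$ has the following property:
\begin{equation}\label{test}
\text{the $(2,1)$-entry of $\Psi'(e_{12})$ is normal and has norm at most $q$.}
\end{equation}
For $p\in\,]0,1[$ consider the standard representation of $\C(\mathrm{S}_p\mathrm{U}(2))$ on $\ell^2$ with orthonormal basis $(\xi_l)_{l\geq0}$:
\begin{equation}\label{rep}
\alpha\xi_l=\sqrt{1-p^{2l}}\,\xi_{l-1},\qquad\gamma\xi_l=p^l\xi_l.
\end{equation}
Let $\Theta_p\in\Mor\bigl(M_2,M_2\tens\B(\ell^2)\bigr)$ be the resulting image of $\Psi_p$. It preserves $\omega_p$, so it satisfies the Podle\'s condition and
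\begin{equation}\label{Thetap}
\df_\om(\Theta_p)\leq2\|\omega_p-\om\|\leq4|p^2-q^2|.
\end{equation}

\subsection{Families satisfying the Podle\'s condition}\label{low}

Let $q\leq\frac12$ and $p^2=q^2+\eps/4$. Then $\df_\om(\Theta_p)\leq\eps$. The $(2,1)$-entry of $\Theta_p(e_{12})$ has norm $p$, so by \eqref{test}
\[
\dist_\om(\Theta_p)\geq p-q=\frac{\eps}{4(p+q)}\geq\frac{\eps}{8\sqrt{q^2+\eps}}\geq\frac{3}{32}\,r_q(\eps).
\]

Let $\frac12<q<1$ and $\gB=\CC$, and let $\Psi$ be conjugation by the rotation through an angle $t\in\,]0,\pi/2]$. Since $\om=\frac{q^2}{1+q^2}\Tr+\frac{1-q^2}{1+q^2}\Tr(e_{11}\,\cdot\,)$, we have $\df_\om(\Psi)\leq2(1-q^2)\sin t$. An automorphism preserving $\om$ fixes $e_{11}$, so $\dist_\om(\Psi)\geq\sin t$. The choice $\sin t=\min\{1,\eps/(2(1-q^2))\}$ gives defect at most $\eps$ and distance at least $r_q(\eps)/4$. This proves Theorem \ref{sharp}(1).

\subsection{A family violating the Podle\'s condition}

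Let $H=K=\ell^2\tens\ell^2$ and $\gB=\B(H)$. Let $S=T$ be the unilateral shift on the first factor and let $c_0=P_0=Q_0$. Choose a non-unitary coisometry $z$ on the second factor and put
\[
b=\mathrm{diag}(qz,\,-q^2,\,q^3z,\,-q^4,\dots).
\]
Let $\Psi$ be given by $U(b)$. The lower left entry of $U(b)$ is
\[
c=\mathrm{diag}(\I,\,-qz^*,\,q^2,\,-q^3z^*,\dots).
\]
We see that $\|q^2cc^*-bb^*\|=q^4$ and $bS=-q^2Tc^*$. The diagonal entries of $X$ are scalars and $\|X-Y\|\leq q^2$. Hence
\[
\|bSX+q^2TYc^*\|=q^2\|(Y-X)c^*\|\leq q^4.
\]
By \eqref{R}, all $D(e_{ij})$ have norm at most $q^4$, and so $\df_\om(\Psi)\leq4q^4$. For $\zeta\in\ker z$ the vector $(\xi_0\tens\zeta,0)$ lies in $\ker W$. Thus the Podle\'s condition fails.

The $(2,1)$-entry of $\Psi(e_{12})$ is $x=cb^*=\mathrm{diag}(qz^*,q^3z^*,\dots)$. It satisfies $\|x\|=q$ and $\|x^*x-xx^*\|=q^2$. For every normal $x'$ with $\|x'\|\leq q$ we therefore have $q^2\leq4q\|x-x'\|$. By \eqref{test}, $\dist_\om(\Psi)\geq q/4$. This proves Theorem \ref{sharp}(2).

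In this example the ratio of distance to defect is at least $1/(16q^3)$. For the rotations of Subsection \ref{low} it is at least $1/(2(1-q^2))$. The first number exceeds $1/(22q^3(1-q^2))$ when $q\leq\frac12$, and the second does so when $q>\frac12$. This proves Theorem \ref{sharp}(3).

\subsection{Case $q=1$}

Let $p^2=1-\eps/4$, so that $\df_{\omega_1}(\Theta_p)\leq\eps$ by \eqref{Thetap}. The $(1,2)$-entry of $\Theta_p(e_{12})$ is $\alpha^2$. This operator is unitary modulo the compact operators and has Fredholm index $2$. Every operator at distance less than $1$ from it is Fredholm of index $2$, and so is not normal.

On the other hand, by Proposition \ref{exact} the entries of a trace preserving family belong to a quotient of $\C(\SO(3))$, and so they are normal. Thus $\dist_{\omega_1}(\Theta_p)\geq1$, which completes the proof of Theorem \ref{sharp}.

\section{Larger matrix algebras}\label{larger}

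Let $\omega$ be a faithful state on $M_n$. We may assume that its density matrix is $\mathrm{diag}(\rho_1,\dots,\rho_n)$. We will produce deformations which preserve $\omega$ to first order but are obstructed at second order. The obstruction is akin to the cup products of cocycles in \cite{dfks}, where representations with a copy of $\SqU$ in a corner are used to compute the second cohomology of universal unitary quantum groups.

\begin{prop}\label{obstr}
Let $u\in M_n(\gB)$ be a unitary such that $\Psi_0(m)=u(m\tens\I)u^*$ preserves $\omega$ and $u_{kk}=\I$ for some $k$. Suppose that elements $x_i\in\gB$, $i\neq k$, satisfy
\begin{align}
&\sum_{i\neq k}(\rho_iu_{ij}x_i-\rho_kx_iu_{ij})=0\qquad\text{for all }j\neq k,\label{first}\\
\Omega:={}&\sum_{i\neq k}(\rho_ix_i^*x_i-\rho_kx_ix_i^*)\neq0.\label{second}
\end{align}
Put $Z=\sum_{i\neq k}(e_{ik}\tens x_i^*-e_{ki}\tens x_i)$ and $\Psi_t(m)=e^{tZ}\Psi_0(m)e^{-tZ}$. Then $\df_\omega(\Psi_t)=O(t^2)$ and $\liminf_{t\to0^+}\dist_\omega(\Psi_t)/t>0$.
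\end{prop}

\begin{proof}
The other entries in row $k$ and column $k$ of $u$ vanish, so $E:=e_{kk}\tens\I=\Psi_0(e_{kk})$. If $m$ commutes with $e_{kk}$, then $[Z,\Psi_0(m)]$ has zero diagonal and is annihilated by $\omega\tens\id$. For $j\neq k$, the element $(\omega\tens\id)[Z,\Psi_0(e_{jk})]$ is the left hand side of \eqref{first}. Taking adjoints we see that $(\omega\tens\id)[Z,\Psi_0(m)]=0$ for all $m$. Hence $\df_\omega(\Psi_t)=O(t^2)$.

For any projection $P\in M_n(\gB)$ we have
\[
(\I-2E)(P-E)^2=(\I-E)P(\I-E)+EPE-E,
\]
and this matrix has the same diagonal as $P-E$. If $\Psi'$ preserves $\omega$ and $P=\Psi'(e_{kk})$, it follows that
\begin{equation}\label{quad}
(\omega\tens\id)\bigl((\I-2E)(P-E)^2\bigr)=0.
\end{equation}
Suppose that along a sequence $t\to0^+$ there are $\omega$-preserving families at distance $o(t)$ from $\Psi_t$. For these families $P-E=t[Z,E]+o(t)$. Dividing \eqref{quad} by $t^2$ and passing to the limit gives
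\[
0=(\omega\tens\id)\bigl((\I-2E)[Z,E]^2\bigr)=\Omega,
\]
contrary to \eqref{second}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{onlytwo}]
If $n=2$ and $\omega$ is not the trace, Theorem \ref{main} applies. In every other case either two of the $\rho_i$ coincide or three of them are distinct. We use Proposition \ref{obstr} with $\gB=\B(\ell^2)$.

If $\rho_i=\rho_k$ for some $i\neq k$, take $u=\I$, let $x_i$ be any non-normal operator and let the other $x_j$ be $0$. Then \eqref{first} and \eqref{second} hold.

Otherwise we may assume that $(\rho_1,\rho_2,\rho_3)=\rho_1(1,\lambda,q^2)$ with $0<q^2<\lambda<1$. Let $\alpha,\gamma$ be given by \eqref{rep} with $p=q$. Take $k=2$ and
\[
u=\begin{bmatrix}\alpha&0&-q\gamma\\0&\I&0\\\gamma&0&\alpha^*\end{bmatrix}\oplus\I_{n-3}.
\]
The family $\Psi_0$ preserves $\omega$ because $\Theta_q$ preserves $\om$. We put $x_i=0$ for $i>3$, and look for $x_1=\mathrm{diag}(f_l)$ and $x_3=\mathrm{diag}(g_l)\,\alpha$ with real sequences $(f_l)$ and $(g_l)$. Equations \eqref{first} become
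\[
\alpha x_1+q^2\gamma x_3=\lambda(x_1\alpha+x_3\gamma),\qquad
-q\gamma x_1+q^2\alpha^*x_3=\lambda(-qx_1\gamma+x_3\alpha^*).
\]
Applied to the basis vectors they say that for all $l\geq0$
\[
\begin{split}
f_{l+1}&=\lambda f_l+(\lambda-q)q^{l+1}g_l,\\
\lambda(1-q^{2l+2})g_l&=q^2(1-q^{2l})g_{l-1}-(1-\lambda)q^{l+1}f_l,
\end{split}
\]
where $g_{-1}=0$. With $f_0=1$ this recursion determines both sequences. Since $\lambda<1$ and $q^2/\lambda<1$, there is a constant $C$ such that
\[
\max\{|f_{l+1}|,|g_l|\}\leq(1+Cq^l)\max\{|f_l|,|g_{l-1}|\}.
\]
So the sequences are bounded, $x_1,x_3\in\B(\ell^2)$, and \eqref{first} holds. Finally $g_0=-\frac{(1-\lambda)q}{\lambda(1-q^2)}$, and thus
\[
\rho_1^{-1}\langle\xi_0,\Omega\xi_0\rangle=(1-\lambda)-\lambda(1-q^2)g_0^2=\frac{(1-\lambda)(\lambda-q^2)}{\lambda(1-q^2)}>0.\qedhere
\]
\end{proof}

\section{General actions of compact quantum semigroups}\label{last}

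We now prove Theorem \ref{nostate}. Let $\Psi$ be a continuous action of $(\gB,\Delta)$ on a finite dimensional $\cst$-algebra $M$. Choose a faithful tracial state $\tau$ on $M$ and a basis $m_1,\dots,m_N$ of selfadjoint elements which is orthonormal for $\tau$. The matrix $v$ of $\Psi$ has selfadjoint entries and $vv^*$ is invertible. Invertibility passes to unital $\cst$-subalgebras, so we may assume that the $v_{ij}$ generate $\gB$. In particular $\gB$ has a faithful state $\mu$.

\smallskip
\noindent\underline{Step 1: a one-sided Haar state.}
This is one half of Van Daele's argument \cite{vd}. The elements $x$ such that $x\tens\I$ lies in the span of $\Delta(\gB)(\I\tens\gB)$ form a unital algebra. If $vv'=\I$, then $v_{ij}\tens\I=\sum_k\Delta(v_{ik})(\I\tens v'_{kj})$, so this algebra is dense in $\gB$. Taking adjoints, we see that $(\I\tens\gB)\Delta(\gB)$ spans a dense subspace of $\gB\tens\gB$.

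Let $\varphi$ be a weak$^*$ cluster point of the Ces\`aro means of the convolution powers of $\mu$. Then $\varphi*\mu=\mu*\varphi=\varphi$. For $x\in\gB$ put $y=(\varphi\tens\id)\Delta(x)$ and $z=\Delta(y)-\I\tens y$. We have $(\mu\tens\id)\Delta(y)=y$, and expanding $z^*z$ gives $(\mu\tens\varphi)(z^*z)=0$. By the Schwarz inequality $(\mu\tens\varphi)((s\tens t)z)=0$ for all $s,t\in\gB$. With $\nu=\mu(s\,\cdot\,)$ this reads
\[
\bigl((\varphi*\nu)\tens\varphi\bigr)\bigl((\I\tens t)\Delta(x)\bigr)=\nu(\I)\,(\varphi\tens\varphi)\bigl((\I\tens t)\Delta(x)\bigr).
\]
By density $\varphi*\nu=\nu(\I)\varphi$. Since $s$ is arbitrary and $\mu$ is faithful,
\begin{equation}\label{Haar}
(\varphi\tens\id)\Delta(x)=\varphi(x)\I,\qquad x\in\gB.
\end{equation}

\smallskip
\noindent\underline{Step 2: $v$ is invertible.}
Let $w\in M_k(\gB)$ satisfy $\Delta(w_{ij})=\sum_lw_{il}\tens w_{lj}$, and let $\overline w=(w_{ij}^*)$. We claim that if $w$ and $\overline w$ are right invertible, then both are invertible. By symmetry it suffices to treat $w$. We use induction on $k$, and call a subspace $L\subset\CC^k$ invariant if $w(L\tens\I)\subset L\tens\gB$.

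Suppose first that there is no nontrivial invariant subspace. By \eqref{Haar} the positive matrix $F_w=(\id\tens\varphi)(w^*w)$ satisfies
\[
w^*(F_w\tens\I)w=F_w\tens\I,
\]
so $\ker F_w$ is invariant. Moreover $\Tr F_w=(\Tr\tens\varphi)(\overline w\,\overline w^{\,*})>0$, because $\overline w$ is right invertible. Hence $F_w$ is invertible, and the displayed equation shows that $w$ is left invertible.

If there is a nontrivial invariant subspace, a change of basis gives $w=\left[\begin{smallmatrix}w_1&*\\0&w_2\end{smallmatrix}\right]$. The matrices $w_2$ and $\overline{w_2}$ are right invertible, hence invertible by induction. A right inverse of $w$ or of $\overline w$ must then be block upper triangular. So $w_1$ and $\overline{w_1}$ are right invertible, hence invertible as well. This proves the claim. It applies to $v$, since $\overline v=v$.

\smallskip
\noindent\underline{Step 3: the invariant state.}
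Put $\omega=(\tau\tens\varphi)\Psi$. By \eqref{Haar} the action $\Psi$ preserves $\omega$. The Gram matrix $\bigl(\omega(m_i^*m_j)\bigr)$ equals $(\id\tens\varphi)(v^*v)$, which is positive definite by Step 2. Thus $\omega$ is faithful.

If $M=M_2$, choose a unitary $g$ and $q\in\,]0,1]$ with $\omega(gmg^*)=\om(m)$ for all $m$. The action $m\mapsto(g^*\tens\I)\Psi(gmg^*)(g\tens\I)$ preserves $\om$, and Proposition \ref{exact} provides $\Gamma$. Theorem \ref{nostate} is proved.

\begin{rem}\label{noncompact}
Compactness cannot be omitted from Theorem \ref{nostate}. Let $\sigma$ be the flip on $\CC^2\tens\CC^2$, let $U=(\I+i\sigma)/\sqrt2$, and define $\Phi\in\Mor(M_2,M_2\tens M_2)$ by $\Phi(m)=U(m\tens\I)U^*$. The partial transpose of $\sigma$ is selfadjoint, so that of $U$ is invertible and $\Phi$ satisfies the Podle\'s condition. If a non-scalar $m$ commutes with the density matrix of a state $\omega$, then $(\omega\tens\id)\Phi(m)=\frac12(\omega(m)\I+m)$. Hence $\Phi$ preserves no state.

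The identifications $M_2^{\tens(k+l)}=M_2^{\tens k}\tens M_2^{\tens l}$ make the $c_0$-direct sum of the algebras $M_2^{\tens k}$, $k\geq1$, a non-compact quantum semigroup. The iterates of $\Phi$ define a continuous action of it on $M_2$ with no invariant state.
\end{rem}

\begin{thebibliography}{99}
\bibitem{bd}
{\sc R.~Bhatia \& C.~Davis:} More matrix forms of the arithmetic-geometric mean inequality. \emph{SIAM J.~Matrix Anal.~Appl.} \textbf{14} (1993), 132--136.
\bibitem{black}
{\sc B.~Blackadar:} Shape theory for $\mathrm{C}^*$-algebras. \emph{Math.~Scand.} \textbf{56} (1985), 249--275.
\bibitem{bms}
{\sc M.~Brannan, J.~Matsuda \& E.~S\'eguin:} Representation stability for compact and discrete quantum groups. arXiv:2608.26362.
\bibitem{dfks}
{\sc B.~Das, U.~Franz, A.~Kula \& A.~Skalski:} Second cohomology groups of the Hopf$^*$-algebras associated to universal unitary quantum groups. arXiv:2104.07933.
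\bibitem{hs}
{\sc J.H.~Hong \& W.~Szyma\'nski:} Quantum spheres and projective spaces as graph algebras. \emph{Commun.~Math.~Phys.} \textbf{232} (2002), 157--188.
\bibitem{nt}
{\sc S.~Neshveyev \& L.~Tuset:} \emph{Compact quantum groups and their representation categories.} Cours Sp\'ecialis\'es \textbf{20}, Soc.~Math.~France 2013.
\bibitem{podles}
{\sc P.~Podle\'s:} Symmetries of quantum spaces. Subgroups and quotient spaces of quantum $\mathrm{SU}(2)$ and $\mathrm{SO}(3)$ groups. \emph{Commun.~Math.~Phys.} \textbf{170} (1995), 1--20.
\bibitem{ss}
{\sc A.~Skalski \& P.M.~So{\l}tan:} Quantum families of invertible maps and related problems. \emph{Canad.~J.~Math.} \textbf{68} (2016), 698--720.
\bibitem{qs}
{\sc P.M.~So{\l}tan:} Quantum families of maps and quantum semigroups on finite quantum spaces. \emph{J.~Geom.~Phys.} \textbf{59} (2009), 354--368. Numbering as in arXiv:math/0610922v5.
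\bibitem{semi}
{\sc P.M.~So{\l}tan:} On quantum semigroup actions on finite quantum spaces. arXiv:0810.0596.
\bibitem{so3}
{\sc P.M.~So{\l}tan:} Quantum $\mathrm{SO}(3)$ groups and quantum group actions on $M_2$. \emph{J.~Noncommut.~Geom.} \textbf{4} (2010), 1--28. arXiv:0810.0398.
\bibitem{vd}
{\sc A.~Van Daele:} The Haar measure on a compact quantum group. \emph{Proc.~Amer.~Math.~Soc.} \textbf{123} (1995), 3125--3128.
\bibitem{wang}
{\sc S.~Wang:} Quantum symmetry groups of finite spaces. \emph{Commun.~Math.~Phys.} \textbf{195} (1998), 195--211.
\bibitem{su2}
{\sc S.L.~Woronowicz:} Twisted $\mathrm{SU}(2)$ group. An example of a noncommutative differential calculus. \emph{Publ.~RIMS, Kyoto University} \textbf{23} (1987), 117--181.
\bibitem{remark}
{\sc S.L.~Woronowicz:} A remark on compact matrix quantum groups. \emph{Lett.~Math.~Phys.} \textbf{21} (1991), 35--39.
\end{thebibliography}

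\end{document}
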